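\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gnc}{\mathcal{G}(n,c/n)}
\newcommand{\lo}{\underline{\sigma}}
\newcommand{\up}{\overline{\sigma}}

\title{The Order of the Phase Transition in\\ Component Games on Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the $(1:b)$ component game, Maker takes one edge of a graph per round, Breaker takes $b$, and Maker's score is the order of her largest component. Hod, Krivelevich, M\"uller, Naor and Wormald proved that on $\gnc$ this score changes from polylogarithmic to linear at the threshold $c_{b+2}$ for the $(b+2)$-core.

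The core appears discontinuously. We show that Maker's giant component need not, and that the order of the transition depends on the bias: it is continuous for $b\le 8$ and discontinuous for $b\ge114$. For the unbiased game we determine the critical exponent. At $c=c_3+\eps$ the score is $\eps^{\theta+o(1)}n$, where $\theta\approx0.178$ is given by an equation in the Gamma function.
\end{abstract}

\section{Introduction}

A $(1:b)$ Maker--Breaker game is specified by a finite board and a family of its subsets, the winning sets. The players alternately claim free elements, Maker one at a time and Breaker $b$ at a time, and Maker tries to occupy a winning set. Extra elements never hurt a player, so whenever we give a strategy we let the opponent start.

In the \emph{component game} the board is the edge set of a graph $G$. We write $s_b^*(G)$ for the number of vertices in Maker's largest component under optimal play. We take $G\sim\gnc$ with $b$ and $c$ fixed, and WHP means with probability tending to $1$ as $n\to\infty$.

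\subsection{Previous results}

Lehman~\cite{Leh} decided when Maker gets a spanning tree in the unbiased game. The score $s_b^*$ was studied on complete graphs by Bednarska and \L uczak~\cite{BL}, and on regular graphs by Hod and Naor~\cite{HN}.

On $\gnc$ the game is governed by the $(b+2)$-core, the largest subgraph of minimum degree at least $b+2$. Let $\Psi_j(\lambda)=e^{-\lambda}\lambda^j/j!$ and $\Psi_{\ge j}=\sum_{i\ge j}\Psi_i$. Pittel, Spencer and Wormald~\cite{PSW} showed that the density of this core jumps from zero to a positive number at
\begin{equation}\label{eq:ck}
c_*=c_{b+2}=\min_{\lambda>0}\lambda/\Psi_{\ge b+1}(\lambda).
\end{equation}
Hod, Krivelevich, M\"uller, Naor and Wormald located the transition of the game at the same point. We state the second half of their result in the form in which they prove it.

\begin{thm}[{\cite[Theorems 1.1 and 1.2, Section 4]{HKMNW}}]\label{thm:old}
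If $c<c_*$, then WHP $s_b^*(G)=o(\log^3n)$. If $c>c_*$ and $\rho>0$ is small in terms of $b,c$, then WHP Maker can make her first $\lfloor\rho n\rfloor$ edges form a tree in the $(b+2)$-core.
\end{thm}

Their constant $\rho$ tends to zero as $c\downarrow c_*$, which leaves open whether Maker's component jumps together with the core. In the rooted unbiased game on a Poisson Galton--Watson tree, her probability of building an infinite component does jump; see Vilkas~\cite{Vil}.

\subsection{Our results}

Let $\lo_b(c)$ be the supremum of all $x$ such that WHP $s_b^*(G)\ge xn$, and let $\up_b(c)$ be the infimum of all $x$ such that WHP $s_b^*(G)\le xn$. Let $\mu=\mu_b>b$ be the minimiser in~\eqref{eq:ck}, and define $\gamma=\gamma_b>2$ by
\begin{equation}\label{eq:gamma}
\frac{\Gamma(1-1/\gamma)^2}{\Gamma(1-2/\gamma)}=\frac b\mu .
\end{equation}
In exponents of $\eps$, the term $o(1)$ refers to $\eps\downarrow0$.

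\begin{thm}\label{thm:one}
Both $\lo_1(c_3+\eps)$ and $\up_1(c_3+\eps)$ equal $\eps^{\theta+o(1)}$, where $\theta=(3-\gamma_1)/2\approx0.178$.
\end{thm}

\begin{thm}\label{thm:order}
If $b\le8$, then $\up_b(c)\to0$ as $c\downarrow c_*$. If $b\ge114$, then $\inf_{c>c_*}\lo_b(c)>0$.
\end{thm}

In particular, for $b\le8$ Maker gets only $o(n)$ vertices whenever $c=c_*+o(1)$, even when a linear core is already present. Both theorems follow from two bounds valid for every bias.

\begin{thm}\label{thm:breaker}
For every $b$ we have $\up_b(c_*+\eps)\le\eps^{(3-\gamma)/2-o(1)}$.
\end{thm}

\begin{thm}\label{thm:maker}
Let $d=3$ if $b=1$, and $d=4$ if $b\ge2$. If $\gamma\le d$, then $\lo_b(c_*+\eps)\ge\eps^{(d-\gamma)/2+o(1)}$. If $\gamma>d$, then $\inf_{c>c_*}\lo_b(c)>0$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:order}]
We only need $\gamma_b<3$ for $b\le8$ and $\gamma_b>4$ for $b\ge114$. Differentiating in~\eqref{eq:ck} shows that $\mu_b/b$ is the unique solution of $J_b(\lambda)=1$, where
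\[
J_b(\lambda)=\int_0^1\bigl(te^{\lambda(1-t)}\bigr)^b\,dt=\sum_{i\ge0}\frac{(\lambda b)^i}{(b+1)\cdots(b+1+i)} .
\]
The function $J_b(\lambda)^{1/b}$ increases in $\lambda$ and, by H\"older's inequality, in $b$. So $b/\mu_b$ increases with $b$, and by~\eqref{eq:I} below so does $\gamma_b$. Finally, $\Gamma(1/3)/\Gamma(2/3)^2<1.461$ and $J_8(1.461)\approx0.97<1$, while $\Gamma(1/2)/\Gamma(3/4)^2>1.1803$ and $J_{114}(1.1803)\approx1.002>1$.
\end{proof}

\begin{rem}
We do not determine the order of the transition for $9\le b\le113$. For $2\le b\le8$ we obtain power laws on both sides, but with different exponents.
\end{rem}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:B} and~\ref{sec:M} give the two strategies and reduce Theorems~\ref{thm:breaker} and~\ref{thm:maker} to five lemmas. Section~\ref{sec:back} supplies a counting tool, and Section~\ref{sec:tech} proves the lemmas.

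\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

An \emph{arc} $e=(v,w)$ is an edge with a direction. Its \emph{head} is $w$, its reverse is $\bar e$, and its \emph{children} are the arcs $(w,w')$ with $w'\ne v$. The $j$th largest entry of a list with fewer than $j$ entries is $0$. We write $t^+=\max\{t,0\}$ and $[m]_j=m(m-1)\cdots(m-j+1)$. Throughout,
\[
c=c_*+\eps,\qquad \delta=\sqrt\eps,\qquad \beta=\mu/c_*,\qquad \kappa=\tfrac12c_*(1-b/\mu),
\]
where $\eps>0$ is small and fixed. The letter $C$ stands for large constants, not always the same, that do not depend on $\eps$ or $n$.

\subsection{Local structure of $\gnc$}

Let $\T$ be the Galton--Watson tree with Poisson$(c)$ offspring. Probabilities concerning one vertex refer to its root, and those concerning one arc refer to an extra arc pointing to the root. We freely add independent random marks to $\T$ and to $G$. The following are standard consequences of the local convergence of $G$ to $\T$ (see~\cite{vdH}) and the bounded moments of ball sizes.
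\begin{itemize}
\item[(L1)] A measurable, isomorphism-invariant labelling of the marked tree with finitely many values can be approximated by rules of bounded radius. Letting the radius grow slowly gives a labelling of $G$ that converges locally in probability to the labelled tree. Averages of local statistics bounded by a power of a ball size then converge too.
\item[(L2)] Given $\ell$ and $x>0$, there is $x'>0$ such that WHP any $x'n$ vertices have at most $xn$ vertices within distance $\ell$. For fixed $x\le1/2$, WHP every vertex set with degree sum at least $xn$ has size at least $xn/(C\log(1/x))$.
\end{itemize}

Put $F(q)=\Psi_{\ge b+1}(cq)$, so that $F'(q)=c\Psi_b(cq)$. Since $c_*\Psi_b(\mu)=1$, Taylor's formula gives
\begin{equation}\label{eq:F}
\begin{aligned}
F(\beta+u)&=\beta+u-\kappa u^2+\beta\eps/c_*+O(|u|^3+\eps|u|+\eps^2),\\
F'(\beta+u)&=1-2\kappa u+O(u^2+\eps).
\end{aligned}
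\end{equation}
Call an arc \emph{immortal} if it is the root of an infinite $(b+1)$-ary tree of descendants. The probability of this is the largest fixed point $\beta_\eps$ of $F$ (see~\cite{Rio}). By~\eqref{eq:F} and the uniqueness of $\mu$, we have $\beta_\eps=\beta+\Theta(\delta)$, and there is $C_0$ such that $F(q)<q$ for $0<q\le\beta-C_0\delta$.

Suppose that arcs have one property with probability $q$ and a stronger one with probability $\phi$. Then
\[
\Lambda_q(\phi)=\Psi_{b+1}(cq)\bigl(1-(1-\phi/q)^{b+1}\bigr)
\]
is the probability that exactly $b+1$ children have the first property and some child has the second. For $q\ge\beta/2$,
\begin{equation}\label{eq:Lam}
\Lambda_q(\phi)\le F'(q)\phi-\phi^2/C,\qquad
\Lambda_q(\phi)=F'(q)\Bigl(\phi-\frac{b\phi^2}{2q}\Bigr)+O(\phi^3).
\end{equation}
Finally, for $0<\alpha<1/2$, the beta integral gives
\begin{equation}\label{eq:I}
I(\alpha):=\frac12\iint_{y,y'\le1\le y+y'}\frac{\alpha^2\,dy\,dy'}{(yy')^{1+\alpha}}
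=\frac12\Bigl(1-\frac{\Gamma(1-\alpha)^2}{\Gamma(1-2\alpha)}\Bigr).
\end{equation}
This increases from $0$ to $1/2$, and~\eqref{eq:gamma} says that $c_*I(1/\gamma)=\kappa$.

\section{Breaker's Side}\label{sec:B}

As in~\cite{HN,HKMNW}, Breaker directs the edges and lets Maker have only one edge out of each vertex. This needs out-degrees at most $b+1$. Above the threshold such an orientation cannot be acyclic, and our task is to make its long paths scarce. We construct it on $\T$, in two parts.

\paragraph{Early vertices.}
Give each vertex $v$ an independent uniform \emph{phase} $\theta_v\in(0,1)$ and inspect it at times $\theta_v,\theta_v+1,\dots$. Suppose that at an inspection time $t$ it is still present and has $g$ present neighbours. Remove it, and set $W(v)=t$, if
\begin{equation}\label{eq:W}
\min\{2,b+2-g\}\,t\ \ge\ 1+\sum_{w\text{ a removed neighbour}}W(w).
\end{equation}
Vertices that are never removed have $W=\infty$. The expected number of paths from the root with $\ell$ vertices and monotone inspection times in $[0,t]$ is at most $2(ct)^\ell/\ell!$. So the state of a vertex at time $t$ almost surely depends on a finite subtree, and the process is well defined.

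For an arc $e=(w,v)$, let $W(e)$ be the removal time of $v$ when $w$ is never removed. Put $q(t)=\Pr[W(e)>t]$. Immortal arcs have $W=\infty$, so $q(t)\ge\beta_\eps$.

\begin{lem}\label{lem:W}
Fix $0<\alpha<1/\gamma$. There is $x=\Theta(\delta^{-1/\alpha})$ such that $q(t)\le\beta+Ct^{-\alpha}$ for all $t\le x$.
\end{lem}

A vertex or arc is \emph{early} if $W\le x$, and \emph{late} otherwise. Write $q=q(x)$. Then $q=\beta+\Theta(\delta)$ and $1-C\delta\le F'(q)\le1$. The early arcs out of a late vertex lead exactly to its early neighbours, and carry their removal times. Let $S(v)$ be the sum of $W$ over the early arcs out of $v$. Lemma~\ref{lem:W} gives
\[
\E S=c\int_0^x(q(t)-q)\,dt=O(x\delta).
\]
Let $D$ be the event that a vertex would be late if its late arcs were replaced by exactly $b+1$ edges to permanent neighbours. It depends only on the phase and the early arcs, so $(S,D)$ is independent of the late arcs. An arc with more than $b$ late children is late. One with exactly $b$ is late if and only if $D$ holds at its head, and one with fewer is late only if $D$ holds. Hence $q\ge F(q)+\Psi_b(cq)\Pr[D]$, and so $\Pr[D]=O(\delta^2)$.

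Direct every edge with an early end away from the end removed first. By~\eqref{eq:W}, early vertices have out-degree at most $b+1$. Call an edge \emph{slack} if its tail is early and has out-degree at most $b$. A directed path with $j$ slack edges has \emph{weight} $2^{-j}$. By~\eqref{eq:W} and induction, the paths ending with a given out-edge of an early vertex $v$ have total weight at most $W(v)$. So the paths that end at a late vertex $v$ and have no other late vertex, including the trivial path, have total weight at most $1+S(v)$.

\paragraph{Late vertices.}
Here we use a noisy form of message passing for orientations (compare~\cite{Lel}). On each edge let $(\xi(e),\xi(\bar e))$ be $(\delta+1,\delta-1)$ or $(\delta-1,\delta+1)$, by a fair coin. Let each arc independently be a \emph{reset} with probability $p$. For a late arc $e$ with $N$ late children $f$, consider the equations
\begin{align*}
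y(e)&=\begin{cases}(\xi(e)+\min_f y(f))^+&\text{if }N=b+1,\\
(\xi(e)+\text{second smallest }z(f))^+&\text{if }N=b+2,\\
\infty&\text{otherwise,}\end{cases}\\
z(e)&=\begin{cases}y(e)&\text{if $e$ is a reset},\\
(\xi(e)+\min_f z(f))^+&\text{if $e$ is not a reset and }N=b+1,\\
\infty&\text{otherwise.}\end{cases}
\end{align*}
The system is monotone. Take its least solution in $[0,\infty]$, obtained by iterating from zero. Then $y\le z$, so
\begin{equation}\label{eq:y}
y(e)\ge\xi(e)+\text{the $(b+1)$th largest }y(f).
\end{equation}
A late arc is \emph{middle} if $y<\infty$, and \emph{high} otherwise.

\begin{lem}\label{lem:mid}
There is $p=\Theta(\delta)$ for which $\Pr[\text{middle}]=O(\delta)$ and $\Pr[\text{high}]\le\beta-C_0\delta$.
\end{lem}

Let arcs that are not high have rank $0$, and high arcs rank at least $1$. For $j\ge1$, put $\rk(e)>j$ if and only if $e$ has $b+1$ children of rank at least $j$. Such an arc is high by~\eqref{eq:y}. We have $\Pr[\rk>j]=F(\Pr[\rk\ge j])$, and $F(t)=O(t^2)$. By Lemma~\ref{lem:mid}, ranks are therefore finite, with a doubly exponential tail.

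Each late vertex orders its late outgoing arcs lexicographically by $(\rk,y)$, breaking ties by the phases of the heads. It \emph{selects} the $b+1$ largest, or all of them if there are fewer.

\begin{claim}
Every edge between late vertices is selected by one of its ends.
\end{claim}
\begin{proof}
Otherwise $\bar e$ has $b+1$ late children at least as large as $e$, and vice versa. If $e$ is high, this gives $\rk(\bar e)>\rk(e)>\rk(\bar e)$. If both arcs are middle, adding the two instances of~\eqref{eq:y} gives $0\ge\xi(e)+\xi(\bar e)=2\delta$.
\end{proof}

Let $\rk(v)$ be the $(b+2)$th largest rank of an arc out of $v$. Direct an edge between late vertices that is selected by just one end away from that end. If both ends select it, direct it towards the larger pair $(\rk(v),\theta_v)$. All out-degrees are now at most $b+1$. Call a late vertex \emph{dangerous} if it starts an infinite directed path.

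\begin{claim}\label{cl:danger}
$\E[(1+S(v))\one\{v\text{ is dangerous}\}]=O(x\delta^3\log(1/\delta))$.
\end{claim}
\begin{proof}
Suppose $\rk(v)\ge1$ and $vw$ is selected only by $v$. Then $\rk(w)\ge\rk((w,v))>\rk(v)$. So $(\rk,\theta)$ increases along every directed path from a vertex of positive rank.

No such path is infinite. Indeed, by mass transport and Cauchy--Schwarz, the expected number of vertices of rank at least $\sqrt\ell$ within distance $\ell$ of the root is at most $C^\ell\Pr[\rk(v)\ge\sqrt\ell]^{1/2}\to0$. The expected number of $\ell$-vertex paths from the root whose phases form at most $\sqrt\ell$ increasing runs is at most $c^\ell\ell^{\ell/2}/\ell!\to0$.

So every vertex on an infinite directed path of late vertices has at most $b+1$ high outgoing arcs. The path leaves it by a selected arc, hence at most $b$ of its \emph{other} outgoing arcs are high.

Call an arc \emph{long} if it starts an infinite sequence of late arcs, each subsequent one being a child of its predecessor with at most $b$ high siblings. Let $\phi$ be the probability of this. A long arc has a long child, and it has exactly $b+1$ late children, or satisfies $D$, or has another child that is middle. Thus
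\[
\phi\le\Lambda_q(\phi)+c\phi\bigl(\Pr[D]+c\Pr[\text{middle}]\bigr)\le\phi-\phi^2/C+C\delta\phi,
\]
so $\phi=O(\delta)$. Likewise, a dangerous vertex has a long outgoing arc, and it satisfies $D$ or has another outgoing arc that is middle. The expectation in the claim is therefore at most
\[
c\phi\bigl(\E[(1+S)\one_D]+c\Pr[\text{middle}]\,\E[1+S]\bigr).
\]
As $S\le x\deg(v)$ and $\Pr[D]=O(\delta^2)$, the bracket is $O(x\delta^2\log(1/\delta))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:breaker}]
Put $B=x\delta^3\log(1/\delta)$. Transfer the orientation and the set of early vertices to $G$ by (L1). After setting aside $o(n)$ edges, all out-degrees are at most $b+1$.

Let $\mathcal P$ consist of the directed paths with fewer than $\ell$ edges whose only late vertex is the last one, and whose last vertex starts a directed path with $\ell$ edges. Fix $\ell$ large. By Claim~\ref{cl:danger}, K\H{o}nig's lemma and dominated convergence, WHP $\mathcal P$ has total weight $O(Bn)$. Also, WHP at most $Bn$ vertices start a directed path of $\ell$ early vertices.

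\emph{Breaker's strategy.} When Maker claims an out-edge of $v$, Breaker claims all its other out-edges. If her edge was slack he has a step to spare, so he can also play an unbiased game on the slack edges. Its winning sets are the sets of slack edges of the paths in $\mathcal P$, with multiplicity. The Erd\H{o}s--Selfridge strategy~\cite{ES} limits the number of winning sets occupied by Maker to $2\sum_A2^{-|A|}$. So she occupies $O(Bn)$ paths of $\mathcal P$.

Consequently only $O(Bn)$ vertices start a directed path with $2\ell$ edges in her graph. Without the edges set aside, any component of hers falls into $o(n)$ connected pieces with out-degrees at most $1$. Each piece has a unique sink or cycle. All its vertices not yet counted lie within distance $2\ell$ of a fixed vertex of this sink or cycle, so by (L2) there are $o(n)$ of them in total. Hence $\up_b(c)=O(\delta^{3-1/\alpha}\log(1/\delta))$. Let $\alpha\uparrow1/\gamma$.
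\end{proof}

\section{Maker's Side}\label{sec:M}

Maker grows a single tree, taking valuable arcs first. The difficulty is that Breaker may steer the tree into itself. She prevents this by giving arcs a height and refusing to descend steeply.

Fix $0<\eta<1/4$. We choose, in this order, a small $\nu$, a large integer $\tau_0$, a small $\eps$, a small $\rho$, and large integers $M$ and $R$.

\paragraph{Values.}
Define $X(e)\in\{1,2,\dots,\infty\}$, on $G$ and on $\T$, by requiring for integers $\tau\ge0$ that
\begin{equation}\label{eq:X}
X(e)>\tau\iff\sum_{f\text{ a child of }e}\min\{X(f),\tau\}\ge(b+1)\tau .
\end{equation}
This is a recursion on $\tau$, and the events are nested because $\min\{X,\tau\}/\tau$ is nonincreasing. Immortal arcs have infinite value. An arc with at most $b$ children of infinite value has finite value, so all other arcs have finite value. Put $u_\tau=\Pr[X>\tau]-\beta$. Then $u_\tau\downarrow\beta_\eps-\beta$, so $u_\tau\ge\delta/C$. By continuity in $c$, our choices make $u_{\tau_0}$ as small as we like.

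\begin{lem}\label{lem:X}
Fix $\alpha\in(1/\gamma,1/2)$. Then $u_\tau\ge\tau^{-\alpha}/C$ for all $\tau\ge1$.
\end{lem}

At \emph{stage} $\tau\in[\tau_0,M]$ we write $u=u_\tau$ and call an arc \emph{good} if $X>\tau$. A set of arcs is \emph{viable} if $\sum\min\{X,\tau\}\ge b\tau$. So the children of a good arc are viable even after one is omitted. If $S$ now denotes the total value of the children that are not good, then $\beta+u\ge F(\beta+u)+\Psi_b(c(\beta+u))\Pr[S\ge\tau]$. Hence $\Pr[S\ge\tau]=O(u^2)$, and by~\eqref{eq:F},
\begin{equation}\label{eq:sub}
c\Pr[\text{the children are viable and at most $b$ are good}]\le F'(\beta+u)+O(u^2)\le1-\kappa u .
\end{equation}

\paragraph{Heights.}
These resemble Horton--Strahler numbers. Let each vertex independently be a \emph{seed} with probability $\eps$, and let $Q_0=\{e:X(e)>M\}$. To form $Q_{z+1}$, consider only arcs whose head is not a seed. Start with those having at least $b+2$ children in $Q_z$. Then, $R$ times over, add those having at least $b+1$ children already chosen. The construction is monotone and $Q_1\subseteq Q_0$, so the sets are nested.

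Let $q_z=\Pr[e\in Q_z]$ and $w_z=q_0-q_z$. The \emph{height} $w(e)$ is $w_z$ for the largest $z\le R$ with $e\in Q_z$, and is $0$ outside $Q_0$. At stage $\tau$ put $\omega(e)=\max\{w(e),u\}$.

\begin{lem}\label{lem:height}
The following hold with a constant $C_1$ depending only on $b$.
\begin{itemize}
\item[(a)] If $\omega(e)>u$, then $e$ has $b+1$ good children with $\omega\ge\omega(e)$, or $b+2$ good children with $\omega\ge\omega(e)/C_1$.
\item[(b)] $\Pr[\text{good},\ \omega\le y]\le C_1y$ for all $y>0$.
\item[(c)] $\Pr[\text{good},\ \omega<y]\ge\min\{y,\beta\}$ for all $y>u$.
\end{itemize}
\end{lem}

\paragraph{Maker's strategy.}
She first builds the tree of Theorem~\ref{thm:old}, whose vertices we call \emph{initial}, and roots it anywhere. Its arcs have infinite value. For a non-root vertex $v$ of her tree $T$, let $e_v$ be the arc from its parent. The \emph{arcs of $v$} are the children of $e_v$, and $w^*(v)$ is their $(b+1)$th largest height. An arc $f$ out of $v$ is \emph{admissible} if $v$ is initial or $\omega(f)\ge\nu w^*(v)$. As $\tau$ decreases, good arcs stay good and admissible arcs stay admissible.

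She then plays the stages $\tau=M,M-1,\dots,\tau_0$. In each, she extends $T$ by a free, good, admissible arc leaving $V(T)$ for as long as one exists. Let $T_\tau$ be the tree at the end of stage $\tau$.

If $b=1$ she also uses a shortcut familiar from switching games. When the vertex to be added has a second free edge to $T$, she pairs the two edges and extends $T$ without spending a move. Whenever Breaker takes a paired edge, she takes its partner. This still guarantees that $V(T)$ ends up connected in her graph.

\paragraph{Chords.}
A \emph{chord} is an edge of $G[V(T)]$ outside $T$, and it \emph{belongs} to its later end. A chord is \emph{single} if $b=1$ and it is the only chord belonging to some non-initial vertex. Let $N(v)$ be the number of good admissible arcs of $v$, and call $v$ \emph{heavy} if $N(v)\ge b+2$. Let $Y$ be the set of non-initial vertices that have $w^*(v)>0$ and $b+2$ arcs of height at least $\nu w^*(v)$. These vertices are heavy at every stage.

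At the end of stage $\tau$, discard the single chords that are inadmissible in some direction. Then repeat the following while possible. If exactly one remaining chord meets the subtree of $T_\tau$ rooted at some $v\in Y$, and this chord is single, discard it and \emph{charge} $v$. No vertex is charged twice. The chords left over are \emph{counted}. For $b\ge2$ all chords are counted and nothing is charged.

Let $r_\tau$, $\chi_\tau$ and $h_\tau$ be the numbers of counted chords, charged vertices and uncharged heavy vertices. A chord counted at stage $\tau+1$ is counted at stage $\tau$, since the first such chord to be discarded could already have been discarded at stage $\tau+1$. So $r_\tau\ge r_{\tau+1}$.

\begin{claim}\label{cl:stuck}
Summing over the non-root vertices of $T_\tau$, we have $\sum(N(v)-b-1)\le2r_\tau+\chi_\tau+b$.
\end{claim}
\begin{proof}
Let $t=|V(T_\tau)|$. A good admissible arc is one of the $t-1$ tree arcs, or lies on a chord, or lies on an edge of Breaker leaving $V(T_\tau)$. For $b\ge2$ there are at most $2r_\tau$ of the second kind and $bt$ of the third, as required.

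Let $b=1$. Breaker's unpaired edges number at most $t$ minus the number of shortcuts. A single chord either caused a shortcut or is an unpaired edge of Breaker inside $V(T_\tau)$. So each single chord lowers the bound on the third kind by one. This cancels the admissible arc, if any, of a chord discarded for inadmissibility, and one of the two arcs of a chord discarded with a charge.
\end{proof}

\begin{claim}\label{cl:init}
There is $\rho'>0$, independent of $M$ and $R$, such that WHP at least $\rho'n$ initial vertices are heavy at stage $M$.
\end{claim}
\begin{proof}
Take a descending path of the initial tree whose $j$ interior vertices are not heavy. At each of them, the arcs off the path are viable and at most $b$ are good. By~\eqref{eq:sub}, WHP $G$ has at most $(c(1-\delta/C)^j+o(1))n$ paths with this property. This is below $\rho n/2$ for some $j$ depending only on $\eps,\rho$. So about half of the initial vertices, at least, are within distance $j+1$ of the root or of a heavy initial vertex. Apply (L2).
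\end{proof}

\begin{lem}\label{lem:chords}
WHP, in every play and at every stage, either $r_\tau\le\eta h_\tau$ or $r_\tau>u_\tau^{d+\eta}n$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:maker}]
For a non-root $v\in T_\tau$ put
\[
g_\tau(v)=\sum_{f}\min\{X(f),\tau\}-(b+1+\one_{v\in Y})\tau,
\qquad \Phi_\tau=(b+1)|V(T_\tau)|+\sum_vg_\tau(v),
\]
where $f$ runs over the arcs of $v$ that are admissible at stage $\tau$. If $w^*(v)>0$, then $v$ has $b+1+\one_{v\in Y}$ good admissible arcs. Otherwise all its arcs are admissible, and~\eqref{eq:X} applies. So $g_\tau(v)\ge0$, and $g_\tau(v)\ge\tau$ for heavy $v\notin Y$. If $y_\tau$ is the number of uncharged vertices of $Y$ in $T_\tau$, it follows that
\[
h_\tau\le y_\tau+\Phi_\tau/\tau,\qquad \Phi_M\ge M\rho'n .
\]

Replace $\tau$ by $\tau+1$ in $g_\tau(v)$ while keeping the same arcs $f$. The result is $g_\tau(v)+N(v)-b-1-\one_{v\in Y}$. It is at least $g_{\tau+1}(v)$ for $v\in T_{\tau+1}$, and at least $-(b+1)$ for the other vertices. Summing and using Claim~\ref{cl:stuck}, we get
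\[
\Phi_\tau\ge\Phi_{\tau+1}+y_\tau-2r_\tau-b .
\]
If $r_\tau\le\eta h_\tau$, then $y_\tau\ge3\eta y_\tau\ge3r_\tau-3\eta\Phi_\tau/\tau$, and so
\begin{equation}\label{eq:Phi}
(1+3\eta/\tau)\,\Phi_\tau\ge\Phi_{\tau+1}+r_\tau-b .
\end{equation}
Let $V$ be the sum of the degrees in $G$ of the vertices of $T_{\tau_0}$. Then $\Phi_{\tau_0}\le(\tau_0+b+1)V$, and WHP $V\le2cn$.

If $r_\tau\le\eta h_\tau$ held at all stages, then~\eqref{eq:Phi} would give $M^{3\eta}\Phi_{\tau_0}\ge M\rho'n-o(n)$, which is false for large $M$. By Lemma~\ref{lem:chords} there is thus a least $\tau_1\ge\tau_0$ with $r_{\tau_1}>u_{\tau_1}^{d+\eta}n$, and~\eqref{eq:Phi} holds below it. Hence $\tau_1^{3\eta}\Phi_{\tau_0}\ge(\tau_1-\tau_0)r_{\tau_1}-o(n)$. Together with $V\ge r_{\tau_1}$ and Lemma~\ref{lem:X}, this gives
\[
V/n\ \ge\ \tau_1^{1-3\eta}u_{\tau_1}^{d+\eta}/C\ \ge\ u_{\tau_1}^{\,d+\eta-(1-3\eta)/\alpha}/C,
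\]
where the constants depend only on $b,\eta,\alpha$. Recall that $\delta/C\le u_{\tau_1}\le1$. The exponent tends to $d-\gamma$ as $\eta\to0$ and $\alpha\downarrow1/\gamma$, so (L2) proves both assertions for small $\eps$. Larger $c$ are covered because $s_b^*$ does not decrease when edges are added.
\end{proof}

\section{Technical Background}\label{sec:back}

We need to count subgraphs of linear size, subject to conditions on the values and heights around them. Give the vertices independent marks from a finite set. A \emph{local labelling} gives each arc a label $(\lambda_1,\dots,\lambda_K)$ from a finite set, where $\lambda_i(e)$ is determined by the mark of the head and the multiset of the vectors $(\lambda_1,\dots,\lambda_{i-1})$ of the children. Both $\min\{X,M+1\}$ and $w$ can be read from such a labelling.

For $H\subseteq G$, the \emph{side arcs} of $v\in V(H)$ are the arcs out of $v$ that do not lie on edges of $H$. The \emph{decoration} of $v$ is its mark together with the multiset of labels of its side arcs. Let $\pi(v)$ be the probability that the root of $\T$ has this decoration, all its arcs being side arcs. The next lemma says that decorations may be treated as independent. It rests on the known description of a random graph given such labels as a configuration model~\cite{BC,CLR}.

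\begin{lem}\label{lem:count}
For a fixed local labelling there is an event $\mathcal E$, holding WHP, such that uniformly over all decorated graphs $H$,
\[
\E[\one_{\mathcal E}\cdot\#\{\text{embeddings of $H$ in }G\}]\le
e^{o(n)+\sum_v(\deg_H(v)/2-1)^+}\,n^{|V(H)|}(c/n)^{|E(H)|}\prod_v\pi(v).
\]
\end{lem}
\begin{proof}
The \emph{type} of a vertex is its mark together with the multiset of labels of all its outgoing arcs. Let $n_\vartheta$ be the number of vertices of type $\vartheta$, and $\pi_\vartheta$ the probability of this type in $\T$. A half-edge has \emph{class} $(i,j)$ if its outgoing label is $i$ and its incoming label is $j$. Let $m_{ij}$ be the size of this class and $p_i$ the probability of label $i$.

Let $\Delta\to\infty$ slowly, and let $\mathcal E$ be the event that:
\begin{itemize}
\item all degrees are at most $\log n$, their squares sum to $O(n)$, and those above $\Delta$ sum to $o(n)$;
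\item $m_{ij}=(1+o(1))cnp_ip_j$ for all $i,j$;
\item $n_\vartheta\le(1+o(1))n\pi_\vartheta$ for types of degree at most $\Delta$, and $n_\vartheta\le2^{\deg\vartheta}n\pi_\vartheta$ for the others.
\end{itemize}
It holds WHP by local convergence and Markov's inequality.

Given such degrees, the configuration model is simple with probability bounded below~\cite{Jan}, so we may work in that model. Condition on the marks and the outgoing labels of all half-edges. These determine the incoming labels. By induction on the coordinates of the labels, the matchings that produce them are exactly those that match class $(i,j)$ to class $(j,i)$. The matching is uniform among these.

The same induction shows that the decorations of $H$ determine the labels of its arcs. Say that $H$ then has $h_\vartheta$ vertices of type $\vartheta$ and $h_{ij}$ half-edges of class $(i,j)$. The conditional expectation is at most
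\begin{equation}\label{eq:conf}
n^{O(1)}\prod_\vartheta[n_\vartheta]_{h_\vartheta}\prod_vB_v\prod_{i,j}[m_{ij}]_{h_{ij}}^{-1/2},
\end{equation}
where $B_v$ counts the assignments of the edges of $H$ at $v$ to half-edges with the right labels. The numbers of arcs with each label at the root of $\T$ are independent and Poisson. Hence $\pi_{\vartheta(v)}B_v=\pi(v)\prod cp_i$, with one factor for the label $i$ of each arc of $H$ out of $v$. So replacing the falling factorials in~\eqref{eq:conf} by powers gives at most $e^{o(n)}n^{|V(H)|}(c/n)^{|E(H)|}\prod\pi(v)$.

It remains to bound the cost of this replacement. We have $\log(m^h/[m]_h)=m\varphi(h/m)+O(\log n)$, where $\varphi(t)=t+(1-t)\log(1-t)$ is convex and $0\le\varphi(t)\le t$. There are polylogarithmically many types, so the error terms total $o(n)$. Order the half-edges at each vertex by label, fix one choice of images for the vertices and half-edges of $H$, and let $h_{\vartheta,k}\le h_\vartheta$ count the images of type $\vartheta$ whose $k$th half-edge is used. By convexity,
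\[
\sum_{i,j}m_{ij}\varphi\Bigl(\frac{h_{ij}}{m_{ij}}\Bigr)\le\sum_{\vartheta,k}n_\vartheta\varphi\Bigl(\frac{h_{\vartheta,k}}{n_\vartheta}\Bigr)
\le\sum_{\vartheta,k}\frac{h_{\vartheta,k}}{h_\vartheta}\,n_\vartheta\varphi\Bigl(\frac{h_\vartheta}{n_\vartheta}\Bigr).
\]
With $t_v=h_{\vartheta(v)}/n_{\vartheta(v)}$, the logarithm of the cost is thus at most $\sum_v(\deg_H(v)/2-1)\varphi(t_v)/t_v+o(n)$.
\end{proof}

\section{Technical Proofs}\label{sec:tech}

\subsection{Proofs of Lemmas~\ref{lem:W} and~\ref{lem:X}: the exponent $\gamma$}

To second order, both recursions either add two large values or take their minimum. Recursions of this min-plus kind appear in~\cite{AC,Joh}. We compare them with power laws.

\begin{proof}[Proof of Lemma~\ref{lem:X}]
Values increase when edges are added, so we may take $c=c_*$. Then $u_\tau>0$ for all $\tau$, since $\Pr[X>\tau+1]\ge F(\Pr[X>\tau])$. Let $X^*\in[0,\infty]$ satisfy $\Pr[X^*>t]=\beta+A(1+t)^{-\alpha}$ for real $t\ge0$. Fix $K$ large, and then $A>0$ so small that $\Pr[X>\tau]\ge\Pr[X^*>\tau]$ for $\tau\le K$. We extend this to all integers $\tau$ by induction.

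By the induction hypothesis, $\min\{X,\tau\}$ stochastically dominates $\min\{X^*,\tau\}$. Give the children the law of $X^*$, and put $v=A(1+\tau)^{-\alpha}$. Exactly two children have values in $(0,\tau]$, and these sum to at least $\tau$, with probability $(c_*^2I(\alpha)+o(1))v^2$. Here $o(1)$ refers to $K\to\infty$ and $A\to0$. By~\eqref{eq:X} and~\eqref{eq:F},
\[
\Pr[X>\tau]\ge F(\beta+v)+\Psi_b(c_*(\beta+v))(c_*^2I(\alpha)+o(1))v^2=\beta+v+(c_*I(\alpha)-\kappa+o(1))v^2 .
\]
Since $c_*I(\alpha)>\kappa$, this completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:W}]
Let $N_t$ be the number of children with $W>t$, and $S_t$ the sum of $W$ over the others. These are independent. Suppose $W(e)>t\ge1$. At the last inspection $t'\in(t-1,t]$ we had $\min\{2,b+1-N_{t'}\}\,t'<1+S_{t'}$. A later removal adds at most $t'$ to the left side and at least $t'$ to the right, so the same holds with $N_t,S_t$. Therefore
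\begin{equation}\label{eq:q}
q(t)\le F(q(t))+\Psi_b(cq(t))\Pr[S_t>t-2]+\Pr[S_t>2t-3].
\end{equation}

Fix $K$ large. Arcs that are not immortal have finite $W$, so at $c=c_*$ we have $q(t)\downarrow\beta$. By continuity in $c$, there is $L\ge1$ with $q(L)<\beta+K^{-\alpha}$ for all small $\eps$. Put $x=L(K\delta)^{-1/\alpha}$. We claim that $q(t)<\beta+(t/L)^{-\alpha}$ for $t\le x$. This holds for $t\le KL$, and $q$ is continuous. So if it fails, there is a first $t=Ly$ with equality, and $y\ge K$.

At this time $S_t/L$ is stochastically dominated by the sum $S^*$ of a Poisson process on $[1,y]$ with intensity $c\alpha z^{-1-\alpha}dz$. As $y\to\infty$, each of the following events has probability $o(y^{-2\alpha})$:
\begin{itemize}
\item there are more than $\log y$ points, or three points above $y^{3/4}$;
\item there are at most $\log y$ points, at most one exceeds $y^{3/4}$, and $S^*>y-2$.
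\end{itemize}
In the second event the largest point is within $2+z\log y$ of $y$, where $z$ is the second largest. Its probability is thus $O(y^{-1-\alpha}y^{3(1-\alpha)/4}\log y)$, which is small enough.

In the remaining case with $S^*>y-2$, two points exceed $y^{3/4}$ and the others total at most $y^{3/4}\log y$. Counting such pairs gives
\[
\Pr[S^*>y-2]\le(c^2I(\alpha)+o(1))y^{-2\alpha},\qquad \Pr[S^*>2y-3]=o(y^{-2\alpha}).
\]
As $\eps\le y^{-2\alpha}/K^2$, equations~\eqref{eq:q} and~\eqref{eq:F} yield $0\le c_*I(\alpha)-\kappa+o(1)$ as $K\to\infty$. This contradicts $\alpha<1/\gamma$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:mid}: the density of middle arcs}

Let $\phi(t)=\Pr[\text{late},\,y\le t]$ and $\psi(t)=\Pr[\text{late},\,z\le t]$. Both vanish for $t<0$. Put
\[
\Sigma(\psi)=\Psi_{b+2}(cq)\Pr[\mathrm{Bin}(b+2,\psi/q)\ge2]=\tfrac12c_*\psi^2(1+O(\delta+\psi)).
\]
For $t\ge0$, with expectations over $\xi=\delta\pm1$,
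\begin{equation}\label{eq:mid}
\phi(t)=\E\bigl[\Lambda_q(\phi(t-\xi))+\Sigma(\psi(t-\xi))\bigr],\qquad
\psi(t)=p\phi(t)+(1-p)\E\Lambda_q(\psi(t-\xi)).
\end{equation}
Let $t\to\infty$. Since $F'(q)\le1$, \eqref{eq:Lam} shows that the limits satisfy $\phi^2\le C\psi^2$ and $\psi^2\le Cp\phi$. Hence $\Pr[\text{middle}]=O(p)$.

For the other bound we exhibit a subsolution. Let $h(t)=(t^+)^2/(1+(t^+)^2)$ and $s=\sqrt{K_1\delta}$, and put
\[
\phi_0(t)=K_2\delta\,h(st),\qquad\psi_0=(1-k)\phi_0,\qquad p=K_3\delta .
\]
Here $k>0$ is a small constant, $K_1,K_2,K_3$ are chosen large in this order, and $\delta$ is small. By~\eqref{eq:Lam}, for $0\le\phi\le K_2\delta$,
\[
\Lambda_q(\phi)+\Sigma((1-k)\phi)\ge(1-C\delta)\phi+\kappa\phi^2/2,
\]
with $C$ independent of the $K_i$. Write $\bar h=\E h(st-s\xi)$. By Jensen's inequality, the first right side of~\eqref{eq:mid}, evaluated at $(\phi_0,\psi_0)$, is at least $K_2\delta\,(\bar h-C\delta+\kappa K_2\delta\bar h^2/2)$.

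If $0\le st\le1/2$, then $\bar h\ge h(st)+s^2/C$, because $h$ is convex on $(-\infty,0.55]$ and $h''$ is bounded away from zero on $(0,0.55]$. If $st>1/2$, then $h(st)\ge1/5$ and $\bar h\ge h(st)-2s^2$. So the first right side is at least $\phi_0(t)$, by the choice of $K_1$ in one case and of $K_2$ in the other.

In both cases $\bar h\ge(1-10s^2)h(st)$. Hence $\E\Lambda_q(\psi_0(t-\xi))\ge(1-C'\delta)\psi_0(t)$, with $C'$ independent of $K_3$. If $kK_3\ge C'$, the second right side is therefore at least $\psi_0(t)$.

The iteration defining $(y,z)$ starts from $\phi=\psi=q$ on $[0,\infty)$ and is monotone, so it stays above $(\phi_0,\psi_0)$. Thus $\Pr[\text{high}]\le q-K_2\delta\le\beta-C_0\delta$ for large $K_2$.\qed

\subsection{Proof of Lemma~\ref{lem:height}: heights grow gradually}

We show that $w_{z+1}\le C(w_z+\delta)$ for $z<R$, and that $w_R\ge\beta/2$. Take $M$ so large that $q_0\le\beta_\eps+\delta$. First allow unlimited rounds in the construction of $Q_{z+1}$. Then
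\[
q_{z+1}=(1-\eps)\bigl(F(q_z)-\Lambda_{q_z}(q_z-q_{z+1})\bigr).
\]
Since $F(q)\le cq/c_*$ and $(1-\eps)c<c_*$, we have $q_z\to0$. While $q_z\ge\beta/2$, put $t=q_z-q_{z+1}$ and $v=w_z+\delta$. Then $|q_z-\beta|=O(v)$, so~\eqref{eq:F} and~\eqref{eq:Lam} give
\[
t\le t+Cvt-t^2/C+Cv^2 .
\]
Hence $t=O(v)$. The finitely many probabilities involved converge as $R\to\infty$, so the same bound holds for large finite $R$. Once $q_z<\beta/2$ we have $w_z>\beta/2$, and the bound is trivial.

As $u\ge\delta/C$, part (a) now follows from the definition of $Q_{z+1}$. In (b) we may assume $u\le y<\beta/2$. If $z$ is the largest index with $w_z\le y$, the probability is at most $u+w_{z+1}=O(y)$. For (c), use the arcs of $Q_0\setminus Q_z$, where $z$ is least with $w_z\ge y$. If there is no such $z$, use all of $Q_0$.\qed

\subsection{Proof of Lemma~\ref{lem:chords}: Maker's tree has few chords}

As in~\cite[Section 6.3]{HKMNW}, we prune the tree and take a first moment over what remains. Fix a stage, drop the subscript $\tau$, and suppose that
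\begin{equation}\label{eq:bad}
\eta h<r\le u^{d+\eta}n .
\end{equation}
By Claim~\ref{cl:init} we may assume $r\ge\eta\rho'n$. Let $H$ consist of the counted chords and the tree paths from the root to their ends. It contains no charged vertex, and only its root can have degree $1$.

\paragraph{Nodes and threads.}
The \emph{junctions} are the root, the vertices of degree at least $3$ in $H$ and, if $b\ge2$, the later ends of the chords. There are at most $(d-1)r$ of them. Any other vertex $v$ has exactly one arc $f_v\ne\bar e_v$ leaving it in $H$, its \emph{exit}, and its side arcs are viable. Let
\begin{align*}
A(v)&=\max\{u,\ \text{the $b$th largest $\omega$ of a side arc}\},\\
\zeta(v)&=\text{the $(b+1)$th largest $\omega$ of a good side arc}.
\end{align*}
Call $v$ \emph{plain} if $\zeta(v)<\nu\min\{\omega(f_v),A(v)\}$, and \emph{rich} otherwise.

A rich vertex has $w^*(v)\le\max\{\zeta(v),\min\{\omega(f_v),A(v)\}\}\le\zeta(v)/\nu$, so it has $b+1$ good admissible side arcs. If its exit is a tree arc, it is heavy. So there are at most $h+2r$ rich vertices.

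Junctions and rich vertices are \emph{nodes}. They cut $H$ into \emph{threads}, which are paths, possibly closed, with plain interiors. If there are $s$ nodes, $k$ of them rich, and $\ell$ threads, then
\begin{equation}\label{eq:sizes}
\ell=s+r-1,\qquad \ell-k\le dr,\qquad \ell\le7r/\eta .
\end{equation}
Each interior vertex has its parent edge on its thread. So a thread either descends in $T$ from one end to the other, or consists of two descending paths, possibly trivial, whose lower ends are joined by a chord.

For a thread $P$, let $m(P)$ be the minimum of $A$ over its interior, or $1$ if the interior is empty. A directed thread with interior $v_1,\dots,v_j$ is \emph{regular} if all these vertices have viable side arcs and $\zeta(v_i)<\nu\min_{i'\ge i}A(v_{i'})$ for every $i$. This depends only on the decorations.

\begin{claim}\label{cl:reg}
Every thread is regular in some direction. If it starts with an arc $f$ and enters all its interior vertices from their parents, then $m(P)\ge\omega(f)$.
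\end{claim}
\begin{proof}
If $H$ passes through a vertex $v$ of degree $2$ along arcs $e,f$, in either direction, then Lemma~\ref{lem:height}(a) gives
\begin{equation}\label{eq:step}
\omega(e)\le\max\bigl\{\min\{\omega(f),A(v)\},\,C_1\zeta(v)\bigr\}.
\end{equation}
Take $\nu<1/C_1$. Direct the thread, with arcs $f_0,\dots,f_j$, and suppose that
\begin{equation}\label{eq:plain}
\zeta(v_i)<\nu\min\{\omega(f_i),A(v_i)\}\qquad(1\le i\le j).
\end{equation}
Then~\eqref{eq:step} gives $\omega(f_{i-1})\le\min\{\omega(f_i),A(v_i)\}$ for all $i$. So the thread is regular and $m(P)\ge\omega(f_0)$. Condition~\eqref{eq:plain} holds at every vertex entered from its parent, which proves the second assertion.

In general, let $\zeta$ attain its maximum $\zeta^*$ over the interior at $v_i$, and direct the thread so that $v_i$ is entered from its parent. Then~\eqref{eq:plain} holds up to $i$, and $\omega(f_i)>\zeta^*/\nu$. For $i'>i$, \eqref{eq:step} gives successively $\min\{\omega(f_{i'}),A(v_{i'})\}\ge\omega(f_{i'-1})>\zeta^*/\nu$. So~\eqref{eq:plain} holds throughout.
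\end{proof}

\begin{claim}\label{cl:weight}
Let $k_0$ be the number of rich initial vertices. Then
\[
Z(H):=\prod_{P}m(P)\prod_{v\text{ rich}}\zeta(v)^{-1}\ \ge\ \nu^ku^{dr+k_0}.
\]
\end{claim}
\begin{proof}
Let $v$ be rich and not initial, and let $P$ be the thread starting with $f_v$.

Suppose that $P$ contains a single chord. This is the only counted chord meeting the subtree of $v$, so $v\notin Y$. Also $f_v$ is admissible, being a tree arc or an arc of a counted single chord. If $\zeta(v)>u/\nu$, then $\nu w^*(v)>u$, and the $b+2$ admissible arcs of $v$ would put $v$ in $Y$. Hence $\zeta(v)\le u/\nu$.

Suppose that it does not. A chord on $P$ has an end in the subtree of $v$, so its later end is not initial. That later end is a junction, by definition if $b\ge2$, and because two counted chords belong to it if $b=1$. Thus $P$ enters its interior vertices from their parents, and it ends with a tree arc or at a junction. In particular no other rich vertex has its exit on $P$. Either $m(P)=1$, or $f_v$ is a tree arc, hence admissible, and $m(P)\ge\omega(f_v)\ge\nu\zeta(v)$. In both cases $m(P)\ge\nu\zeta(v)$.

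So each rich non-initial vertex has $\zeta(v)/u\le1/\nu$, or has its own thread with $m(P)/u\ge\nu\zeta(v)/u$. Always $m(P)\ge u$ and $\zeta\le1$. Hence $Z(H)\ge\nu^ku^{\ell-k+k_0}$, and~\eqref{eq:sizes} finishes the proof.
\end{proof}

\paragraph{The first moment.}
Now let decorations be independent with law $\pi$, and put $\eta'=\eta^2/28$. By Lemma~\ref{lem:height}(b),
\[
\E[\zeta^{-1};\,\zeta>0]\le c\,\E[\omega^{-1};\,\text{good}]=O(\log(1/u)).
\]
For a thread $P_j$ with $j$ interior vertices we claim that
\begin{equation}\label{eq:thread}
\sum_{j\ge0}c^j\,\E[m(P_j);\,P_j\text{ is regular}]\le C_\eta u^{-\eta'} .
\end{equation}
Here and below $C_\eta$ depends only on $b,\eta,\nu$. Reading the thread backwards shows that the sum equals $\sum_j(\mathsf K^j\mathrm{id})(1)$, where for $u\le y\le1$
\[
\mathsf K\phi(y)=c\,\E\bigl[\phi(\min\{y,A\});\ \text{viable},\ \zeta<\nu\min\{y,A\}\bigr].
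\]
Take $\phi(y)=(y/u)^{\eta'}\ge1$. By~\eqref{eq:sub}, the case $\zeta=0$ gives $\mathsf K$ mass at most $1-\kappa u$. By Lemma~\ref{lem:height}(b), the case $\zeta>0$ gives mass at most $C\nu y$. If $y>2u$, then by Lemma~\ref{lem:height}(c) mass at least $y/C$ comes from exactly $b$ good side arcs with $A<y/2$. Hence
\[
\mathsf K\phi(y)\le\phi(y)\bigl(1-\kappa u+C\nu y-(1-2^{-\eta'})\one_{y>2u}\,y/C\bigr),
\]
with $C$ depending only on $b$. For $\nu$ small in terms of $\eta$, this is at most $\phi(y)-y/C_\eta$. Iterating proves~\eqref{eq:thread}.

Fix $s$ and $\ell$. We sum $Z(H)$ over all subgraphs of $G$ of the above shape, with designated rich nodes and regularly directed threads. Order the nodes and the threads, which counts each $H$ at least $s!\,\ell!$ times. There are $2^s$ choices for the rich nodes and $s^{2\ell}$ for the ends of the threads. Also $\sum_v(\deg_H(v)/2-1)^+\le r$. By Lemma~\ref{lem:count}, the expectation of the sum on $\mathcal E$ is at most
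\[
e^{o(n)+r}\,\frac{2^ss^{2\ell}}{s!\,\ell!}\,n^s\Bigl(\frac cn\Bigr)^{\ell}\bigl(C_\eta u^{-\eta'}\bigr)^{\ell}\bigl(C\log(1/u)\bigr)^{s}
\le e^{o(n)}\bigl(C_\eta u^{-2\eta'}\bigr)^{\ell}\Bigl(\frac\ell n\Bigr)^{r}.
\]
By Claim~\ref{cl:weight}, \eqref{eq:sizes} and Markov's inequality, the probability that $\mathcal E$ holds and some play gives~\eqref{eq:bad} with prescribed $r,s,k_0$ is at most
\[
e^{o(n)}\Bigl(C_\eta\,\frac rn\,u^{-d-\eta/2-k_0/r}\Bigr)^{r}.
\]

We check that the base is at most $1/2$. Choose $\tau_0$ and $\eps$ so that $C_\eta u^{\eta/2}\le1/4$ at all stages. Recall that $u\ge\delta/C$, and that $\rho$ is chosen after $\eps$. If $r\ge\sqrt\rho\,n$, then $k_0/r\le\sqrt\rho$, so $u^{-k_0/r}\le2$, and~\eqref{eq:bad} gives the bound. If $r<\sqrt\rho\,n$, then $k_0/r\le7/\eta$, and the base is at most $C_\eta\sqrt\rho\,u^{-d-1-7/\eta}\le1/2$.

The probability is therefore at most $e^{o(n)}2^{-\eta\rho'n}$. A union bound over $r,s,k_0$ and the finitely many stages completes the proof.\qed

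\begin{thebibliography}{99}
\bibitem{AC} A.~Auffinger and D.~Cable, Pemantle's min-plus binary tree, preprint (2017).
\bibitem{BL} M.~Bednarska and T.~\L uczak, Biased positional games and the phase transition, \emph{Random Structures Algorithms} 18 (2001).
\bibitem{BC} C.~Bordenave and P.~Caputo, Large deviations of empirical neighborhood distribution in sparse random graphs, \emph{Probab. Theory Related Fields} 163 (2015).
\bibitem{CLR} O.~Cooley, J.~Lee and J.~B.~Ravelomanana, Warning Propagation: stability and subcriticality, arXiv:2111.15577.
\bibitem{ES} P.~Erd\H{o}s and J.~L.~Selfridge, On a combinatorial game, \emph{J. Combin. Theory Ser. A} 14 (1973).
\bibitem{HKMNW} R.~Hod, M.~Krivelevich, T.~M\"uller, A.~Naor and N.~Wormald, Component games on random graphs, arXiv:2012.08821.
\bibitem{HN} R.~Hod and A.~Naor, Component games on regular graphs, \emph{Combin. Probab. Comput.} 23 (2014).
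\bibitem{vdH} R.~van der Hofstad, \emph{Random Graphs and Complex Networks}, Vol.~2, Cambridge University Press, 2024.
\bibitem{Jan} S.~Janson, The probability that a random multigraph is simple, \emph{Combin. Probab. Comput.} 18 (2009).
\bibitem{Joh} T.~Johnson, Continuous phase transitions on Galton--Watson trees, arXiv:2007.13864.
\bibitem{Leh} A.~Lehman, A solution of the Shannon switching game, \emph{J. Soc. Indust. Appl. Math.} 12 (1964).
\bibitem{Lel} M.~Lelarge, A new approach to the orientation of random hypergraphs, \emph{Proc. SODA} (2012).
\bibitem{PSW} B.~Pittel, J.~Spencer and N.~Wormald, Sudden emergence of a giant $k$-core in a random graph, \emph{J. Combin. Theory Ser. B} 67 (1996).
\bibitem{Rio} O.~Riordan, The $k$-core and branching processes, \emph{Combin. Probab. Comput.} 17 (2008).
\bibitem{Vil} T.~Vilkas, Maker-Breaker on Galton-Watson trees, arXiv:2412.08334.
\end{thebibliography}
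\end{document}
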